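# Quantization and universal broadening of the topological Anderson insulator signal in disordered chiral wires

Claude

*Autonomous unpublished manuscript*

**Abstract.** Disorder can make a trivial wire topological. A standard signature of this topological Anderson insulator is a smooth rise and fall of the mean chiral displacement measured after a quench. We give an exact theory of that signal for wires with any number of channels. For stationary ergodic hopping disorder, we prove that the time- and disorder-averaged displacement converges to the winding number at every noncritical point, without assuming a spectral gap or localization. For generic independent disorder, we prove that each transition is broadened into one universal step. The step passes through a half-integer at the critical point and narrows only as $1/\ln\tau$ with the observation time $\tau$. We also derive a sum rule that locates the phase boundaries of the single-channel atomic wire with an error of order $\tau^{-2}$.

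---

Disorder can fill the spectral gap of a topological wire while leaving its winding number intact. It can also make a trivial system topological, producing the topological Anderson insulator (TAI) [1–4]. In a disordered chiral wire the invariant is fixed by the Lyapunov exponents of the zero-energy Schrödinger equation, and it changes when one of them crosses zero [3,5]. A probe of the TAI must therefore work without a gap. It must also contend with the logarithmically slow dynamics near such a crossing [6,7].

Meier *et al.* [8] probed the TAI in atomic wires using the mean chiral displacement (MCD) [9,10]. They saw the MCD rise just above $1/2$ and fall again with increasing disorder, and read this as two broadened transitions. The equality of the MCD and the winding number is proven for translation-invariant wires [9–11]. For disordered wires, the argument of Ref. [8] discards a term found numerically to be about 1%, and the broadening is described by simulation. Recent work still relies on this identification [12,13]. To our knowledge it has not been proved, and the shape of the broadened transition has not been derived.

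Here we settle both questions, for any number of channels and any strength of disorder. We then show how the same measurement can locate the phase boundaries without waiting for the step to sharpen. The work is analytical, and we report no new data or simulations. Complete proofs are in the Supplementary Materials.

We consider wires with $N$ orbitals on each of the sublattices $A$ and $B$,

$$H=H_M+H_T=\sum_n\left(a_n^\dagger M_n b_n+a_n^\dagger T_n b_{n-1}+\mathrm{h.c.}\right),\tag{1}$$

where $H_M$ and $H_T$ are the intra- and inter-cell parts and $\hbar=1$. The $N\times N$ matrices $(M_n,T_n)$ form a bounded, stationary, ergodic sequence. They are invertible, with $\mathbb E\ln\|M_n^{-1}\|$ and $\mathbb E\ln\|T_n^{-1}\|$ finite, where $\mathbb E$ is the disorder average. This setting includes binary, correlated and quasiperiodic disorder. Up to a reflection, $N=1$ gives the BDI and AIII wires of Ref. [8].

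Zero-energy solutions on sublattice $B$ obey $\psi_n=K_n\psi_{n-1}$, with $K_n=-M_n^{-1}T_n$. Let $\gamma_1\ge\dots\ge\gamma_N$ be their Lyapunov exponents. When none vanishes, we define the winding number as $\nu=\#\{i:\gamma_i>0\}$. Graf and Shapiro proved that this counts the zero modes at the end of the wire, and that it equals the real-space bulk invariant when there is a mobility gap [5].

The particle starts in an $A$ orbital of cell $0$. With $\Gamma=\pm1$ on $A$ and $B$, and $X$ the cell position, the MCD is

$$\mathcal C(\tau)=2\,\mathbb E\sum_{a=1}^N\langle 0,A,a|e^{iH\tau}\,\Gamma X\,e^{-iH\tau}|0,A,a\rangle .\tag{2}$$

Its time average is $\bar{\mathcal C}(\tau)=\int_0^\infty w(s)\,\mathcal C(s\tau)\,ds$. The window $w$ may be any probability density with bounded variation and finite mean, such as a uniform one.

Although Eq. (2) contains two propagators, chiral symmetry merges them into one. In terms of the trace per cell $\mathcal T$, we find at all times

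$$\mathcal C(\tau)=\mathcal T\!\left[H_T\,\frac{\sin^2(H\tau)}{H}\right].\tag{3}$$

For the window $w=e^{-s}$ we write $\bar{\mathcal C}=\mathcal C_\epsilon$, with $\epsilon=1/(2\tau)$. Equation (3) then becomes

$$\mathcal C_\epsilon=\partial_gF(\epsilon,g)\big|_{g=0},\qquad F=\tfrac14\mathcal T\ln\!\left[(H_M+e^gH_T)^2+\epsilon^2\right]-\mathbb E\ln|\det M_0| .\tag{4}$$

The function $F$ is convex in $g$, which acts as an imaginary gauge field [14]. As $\epsilon\to0$ it tends to $\sum_i\max(\gamma_i+g,0)$. This limit is a version of Deninger's determinant formula [15], and its integer slopes resemble Avila's quantized acceleration [16]. Convexity carries the slope through the limit and gives our first result. *If no $\gamma_i$ vanishes, then for every window*

$$\lim_{\tau\to\infty}\bar{\mathcal C}(\tau)=\nu .\tag{5}$$

We now turn to the transitions. Let the disorder depend on a parameter $W$, and suppose that $\gamma_j(W_c)=0$. We assume the following.

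(a) The pairs $(M_n,T_n)$ are independent and identically distributed.

(b) Each realization is continuous in $W$. Near $W_c$, the matrices are uniformly bounded, and so is $\mathbb E(\|M_n^{-1}\|^s+\|T_n^{-1}\|^s)$ for some $s>0$.

(c) Either $N=1$ and $|K_n|$ is not constant at $W_c$, or the entries lie in $\mathbb F=\mathbb R$ or $\mathbb C$ and the support of $K_n$ at $W_c$ has an interior point in $GL_N(\mathbb F)$.

These conditions hold at the transitions studied in Ref. [8], and for multichannel wires with independent uniform disorder in every matrix entry. The exponents are then distinct, so $\nu$ steps between $j-1$ and $j$. The logarithmic growth of the $j$th zero-energy solution is a random walk with drift $\gamma_j$, defined in the Supplementary Materials. Let $\sigma^2>0$ be its variance per cell at $W_c$. For $N=1$, $\sigma^2=\mathrm{Var}\ln|K_n|$.

Our second result is the shape of the step. *If $\tau\to\infty$ and $W\to W_c$ with $\gamma_j(W)\ln\tau/\sigma^2\to x$, then for every window*

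$$\bar{\mathcal C}(\tau)\to j-1+\Phi(x),\qquad \Phi(x)=\frac12\left(1+\coth x-\frac{x}{\sinh^2x}\right).\tag{6}$$

The shape does not depend on $N$, on the symmetry class, or on the disorder distribution. Since $\Phi(x)=\frac12+\frac x3+O(x^3)$, it also proves the half-integer critical value asserted in Ref. [8]. In the same limit, the number $\mathcal N(E)$ of states per cell with energy in $(0,E]$ obeys

$$\mathcal N(1/\tau)\,\ln^2\tau\to\frac{\sigma^2}{2}\,\frac{x^2}{\sinh^2x}.\tag{7}$$

Both functions have appeared in other settings. Equation (7) is Dyson's singularity [17] together with its crossover, known from continuum and renormalization-group calculations [18,19]. The function $2\Phi-1$ is the renormalization-group magnetization of the random-field Ising chain [20]. Multichannel spectra have been obtained by Fokker–Planck methods at weak disorder [21]. The rigorous critical asymptotics that we know of concern $2\times2$ transfer matrices [22–25]. What is new here is the link to the measured MCD, and a proof that covers the whole critical window for any $N$ at finite disorder.

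The TAI wire of Ref. [8] has $T_n=1$ and $|M_n|=|m+W\omega_n|$, with $m=1.12$ and $\omega_n$ uniform on $[-\frac12,\frac12]$. Writing $m_\pm=m\pm W/2$, its exponent is [3]

$$\gamma(W)=1-\frac{m_+\ln m_+-m_-\ln|m_-|}{W}.\tag{8}$$

This vanishes at $W_c\approx1.66$ and $4.87$. At these points $\sigma^2\approx0.257$ and $1.19$, and $|\gamma'|\approx0.173$ and $0.158$. Since $\Phi(0.82)\approx\frac34$, the signal passes between $\frac14$ and $\frac34$ over asymptotic widths $\Delta W\approx2.4/\ln\tau$ and $12/\ln\tau$. Halving either width requires squaring the observation time.

Our third result avoids this cost. Let $p_B$ be the averaged population of sublattice $B$, read from the same images, and set $\mathcal C'=2p_B-\mathcal C$. At a single time $\tau$, record $\mathcal C$ while weakening the inter-cell bonds, and record $\mathcal C'$ while weakening the intra-cell bonds. Then form

$$\mathcal A(\tau)=\int_0^1\frac{d\lambda}{\lambda}\Big[\mathcal C(\tau;M,\lambda T)-\mathcal C'(\tau;\lambda M,T)\Big].\tag{9}$$

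The slowly converging critical contribution cancels exactly between the two sweeps. *For the wire of Eq. (8), at every $\tau>0$,*

$$\big|\mathcal A(\tau)+\mathrm{Ci}(2\tau)-\gamma(W)\big|\le\frac{m_+^{-1}+|m_-|^{-1}}{2W\tau^2},\tag{10}$$

where $\mathrm{Ci}$ is the cosine integral. The sign of $\gamma$, and hence $\nu$, is thus determined outside an interval of order $\tau^{-2}$ around each transition.

Take $\tau=4.5$, the longest time used for the TAI in Ref. [8]. At $W=1$, $3$ and $6$, Eq. (8) gives $\gamma\approx-0.078$, $0.281$ and $-0.170$. The corresponding bounds in Eq. (10) are below $0.056$, $0.025$ and $0.004$. The sequence trivial–topological–trivial is therefore resolved at that time. The same bound forces a sign change between $W=4.83$ and $4.91$.

These results concern noninteracting particles, infinite wires and exact disorder averages, so an experiment must add its own sampling and calibration errors. Equation (6) is a limit law without an error estimate, and it need not fit data taken at a few tunneling times. The sum rule converges quickly because it reduces to single-bond statistics. For $N>1$ it gives only $\sum_i\gamma_i$, which does not determine $\nu$. A comparably fast measurement of the individual exponents remains open.

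## References

[1] J. Li, R.-L. Chu, J. K. Jain, and S.-Q. Shen, Phys. Rev. Lett. **102**, 136806 (2009).

[2] C. W. Groth *et al.*, Phys. Rev. Lett. **103**, 196805 (2009).

[3] I. Mondragon-Shem, T. L. Hughes, J. Song, and E. Prodan, Phys. Rev. Lett. **113**, 046802 (2014).

[4] A. Altland, D. Bagrets, and A. Kamenev, Phys. Rev. B **91**, 085429 (2015).

[5] G. M. Graf and J. Shapiro, Commun. Math. Phys. **363**, 829 (2018).

[6] D. Bagrets, A. Altland, and A. Kamenev, Phys. Rev. Lett. **117**, 196801 (2016).

[7] D. Marković and H. Schulz-Baldes, arXiv:2609.28688.

[8] E. J. Meier *et al.*, Science **362**, 929 (2018); arXiv:1802.02109.

[9] F. Cardano *et al.*, Nat. Commun. **8**, 15516 (2017).

[10] M. Maffei *et al.*, New J. Phys. **20**, 013023 (2018).

[11] A. D'Errico *et al.*, Phys. Rev. Research **2**, 023119 (2020).

[12] R. Ji, Y. Zhang, S. Chen, and Z. Xu, arXiv:2512.06851.

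[13] D.-W. Zhang and L.-Z. Tang, arXiv:2601.13619.

[14] N. Hatano and D. R. Nelson, Phys. Rev. Lett. **77**, 570 (1996).

[15] C. Deninger, arXiv:0712.0667.

[16] A. Avila, Acta Math. **215**, 1 (2015).

[17] F. J. Dyson, Phys. Rev. **92**, 1331 (1953).

[18] A. A. Ovchinnikov and N. S. Erikhman, Sov. Phys. JETP **46**, 340 (1977).

[19] D. S. Fisher, Phys. Rev. B **51**, 6411 (1995).

[20] D. S. Fisher, P. Le Doussal, and C. Monthus, Phys. Rev. E **64**, 066107 (2001).

[21] M. Titov, P. W. Brouwer, A. Furusaki, and C. Mudry, Phys. Rev. B **63**, 235318 (2001).

[22] M. Kotowski and B. Virág, Commun. Math. Phys. **352**, 905 (2017).

[23] J. De Moor, C. Sadel, and H. Schulz-Baldes, Lett. Math. Phys. **113**, 96 (2023); arXiv:2411.11063.

[24] G. Giacomin and R. L. Greenblatt, arXiv:2105.00018; O. Collin, G. Giacomin, R. L. Greenblatt, and Y. Hu, arXiv:2501.08797.

[25] O. Collin, arXiv:2511.18912.

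[26] Y. Guivarc'h and A. Raugi, Z. Wahrsch. Verw. Gebiete **69**, 187 (1985); I. Ya. Goldsheid and G. A. Margulis, Russ. Math. Surv. **44**(5), 11 (1989).

[27] É. Le Page, Lect. Notes Math. **928**, 258 (1982); P. Bougerol and J. Lacroix, *Products of Random Matrices with Applications to Schrödinger Operators* (Birkhäuser, 1985); Y. Benoist and J.-F. Quint, *Random Walks on Reductive Groups* (Springer, 2016).

[28] S. N. Ethier and T. G. Kurtz, *Markov Processes* (Wiley, 1986), Theorem 7.1.4.

[29] O. J. Heilmann and E. H. Lieb, Commun. Math. Phys. **25**, 190 (1972).

[30] R. M. Łochowski and P. Miłoś, Stoch. Process. Appl. **123**, 446 (2013).

[31] J. M. Harrison, *Brownian Motion and Stochastic Flow Systems* (Wiley, 1985).

---

# Supplementary Materials

## Exact form of the mean chiral displacement

In the sublattice basis,

$$H=\begin{pmatrix}0&D\\D^\dagger&0\end{pmatrix},\qquad (D\psi)_n=M_n\psi_n+T_n\psi_{n-1}.$$

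The trace per cell is $\mathcal T(O)=\mathbb E\,\mathrm{tr}\,O_{00}$. By stationarity it is cyclic on bounded operators that shift with the disorder. Also $\mathcal T([X,O])=0$. We write $\Pi_n=K_n\cdots K_1$, and $s_i(\cdot)$ for singular values in decreasing order.

Let $U=e^{-iH\tau}$. The projector on $A$ is $(1+\Gamma)/2$, the operator $X$ annihilates cell $0$, and $U^\dagger\Gamma=\Gamma U$. Hence

$$\mathcal C=\mathcal T\big((1+\Gamma)U[X,U]\big)=\mathcal T\big(\Gamma U[X,U]\big),$$

where we used $2\mathcal T(U[X,U])=\mathcal T([X,U^2])=0$. Since $[X,H]=\Gamma H_T$, Duhamel's formula gives

$$[X,U]=-i\int_0^\tau e^{-iHs}\,\Gamma H_T\,e^{-iH(\tau-s)}ds .$$

Moving one $\Gamma$ through the exponentials and using cyclicity, we obtain

$$\mathcal C=-i\int_0^\tau\mathcal T\big(H_Te^{2iHs}\big)ds=\int_0^\tau\mathcal T\big(H_T\sin 2Hs\big)ds .$$

The cosine drops out because $H_T\cos2Hs$ exchanges the sublattices. This proves Eq. (3).

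Define a real signed measure $\mu$ on $(0,\infty)$ by

$$\mathcal T(H_Tf(H))=2\int Ef(E)\,d\mu(E)$$

for bounded odd $f$. Then $\mathcal C=\int(1-\cos2E\tau)\,d\mu$, and

$$\bar{\mathcal C}=\int k_w(E/\epsilon)\,d\mu(E),\qquad k_w(u)=1-\int_0^\infty w(s)\cos(us)\,ds .\tag{S1}$$

For $w=e^{-s}$ the kernel is $u^2/(1+u^2)$. Thus $\mathcal C_\epsilon=\frac12\mathcal T[H_TH/(H^2+\epsilon^2)]$, which is Eq. (4).

## Independence of the time window

We first bound $|\mu|$ uniformly over all wires. Let $G=\epsilon/(H^2+\epsilon^2)$, and let $G_A,G_B>0$ be its diagonal blocks on the sites $A_1$ and $B_0$. By chiral symmetry these are also the diagonal blocks of $(\epsilon+iH)^{-1}$. Let $G_A^0,G_B^0$ be the same blocks with the bond $T_1$ removed. The Schur complement formula gives

$$G_A^{-1}=(G_A^0)^{-1}+T_1G_B^0T_1^\dagger,\qquad G_B^{-1}=(G_B^0)^{-1}+T_1^\dagger G_A^0T_1 .$$

Therefore $T_1^\dagger G_AT_1\le T_1^\dagger G_A^0T_1\le G_B^{-1}$, which means $\|G_A^{1/2}T_1G_B^{1/2}\|\le1$.

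For any real function $\chi$ with $|\chi|\le1$, the $(B_0,A_1)$ block of $\chi(H)G$ has the form $G_B^{1/2}QG_A^{1/2}$ with $\|Q\|\le1$. It follows that

$$|\mathcal T(H_T\chi(H)G)|\le2\,\mathbb E\big|\mathrm{tr}(T_1G_B^{1/2}QG_A^{1/2})\big|\le2N .$$

Choose $\chi$ odd and equal to the sign of $\mu$ for $E>0$. Then $\int\epsilon E\,(E^2+\epsilon^2)^{-1}d|\mu|\le N$ for every $\epsilon$, and so

$$|\mu|([E,2E])\le 5N/2\qquad\text{for all }E>0.\tag{S2}$$

Now consider any sequence of wires with fixed $N$ and times $\tau=1/(2\epsilon)$. Suppose that $\mathcal C_{a\epsilon}$ tends to the same limit for every fixed $a>0$. We claim that $\bar{\mathcal C}(\tau)$ has this limit for every window. The argument is a Tauberian one in the style of Wiener.

Express the measures in the variable $u=E/\epsilon$. By Eq. (S2), every subsequence has a further subsequence that converges vaguely to a measure $\mu_\infty$ obeying the same bound. Along it, the integral of any continuous function that is $O(\min(u,1/u))$ converges. Applying this to $\mathcal C_{a\epsilon}-\mathcal C_\epsilon\to0$ gives

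$$\int\frac1{u^2+a^2}\,\frac{u^2}{u^2+1}\,d\mu_\infty(u)=0\qquad(a\ne1).$$

Uniqueness of the Stieltjes transform forces $\mu_\infty=0$.

The finite mean of $w$ gives $k_w=O(u)$, and its bounded variation gives $k_w=1+O(1/u)$. So $k_w-u^2/(1+u^2)$ is an admissible test function, and $\bar{\mathcal C}-\mathcal C_\epsilon\to0$. It therefore suffices to prove Eqs. (5) and (6) for $\mathcal C_\epsilon$.

## Quantization for ergodic disorder

Let $D_L$ be the restriction of $D$ to cells $1,\dots,L$, with $T_n$ replaced by $e^gT_n$. It is block triangular, so $\det D_L=\prod_n\det M_n$. Define

$$F_L=\tfrac12\sum_k\ln\!\big[1+\epsilon^2/s_k(D_L)^2\big].\tag{S3}$$

Let $J$ bound $\|H_M+e^gH_T\|$. Polynomial approximation of $\ln(E^2+\epsilon^2)$ on $[-J,J]$ shows that $\mathbb EF_L/L\to F$.

Cutting one bond is a perturbation of rank at most $2N$, so it changes the eigenvalue counting function by at most $2N$. The total variation of $\frac14\ln(E^2+\epsilon^2)$ on $[-J,J]$ is $\frac12\ln(1+J^2/\epsilon^2)$. Cutting a long chain into pieces of length $L$ therefore gives

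$$|\mathbb EF_L-LF|\le N\ln(1+J^2/\epsilon^2).\tag{S4}$$

Next, $D_L=e^{gX}D_L^0e^{-gX}$, where $D_L^0$ is the matrix at $g=0$. The Cauchy–Binet formula gives

$$e^{2F_L}=|\det D_L^0|^{-2}\sum_{|I|=|I'|}\epsilon^{2(NL-|I|)}\,e^{2g(X_I-X_{I'})}\,\big|\det (D^0_L)_{II'}\big|^2 .$$

Here $I$ and $I'$ are sets of rows and columns, and $X_I$ is the sum of the positions in $I$. The logarithm of a positive sum of exponentials is convex. Hence $F_L$ and $F$ are convex in $(g,\ln\epsilon)$. We will repeatedly use the fact that, when differentiable convex functions converge pointwise, their derivatives converge wherever the limit is differentiable.

We now prove

$$\lim_{\epsilon\to0}F(\epsilon,g)=\sum_i\max(\gamma_i+g,0).\tag{S5}$$

A direct proof is needed because Ref. [15] assumes a bounded transfer matrix. Absorbing $e^g$ into $T_n$, we may take $g=0$.

For the lower bound, note that the $(L,1)$ block of $D_L^{-1}$ is $-\Pi_LT_1^{-1}$. The singular values of a matrix dominate those of any block, so

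$$F_L\ge\sum_i\ln^+\big[\epsilon\,s_i(\Pi_L)/\|T_1\|\big].$$

Oseledets' theorem and Fatou's lemma give $F\ge\sum_i\max(\gamma_i,0)$ for every $\epsilon$.

For the upper bound, let $\hat D$ consist of the block rows $1,\dots,\ell$ of $D$. This is $D_\ell$ with one extra block column containing $T_1$. The determinant of a positive matrix is at most the product of the determinants of its diagonal blocks. Applying this to $D_LD_L^\dagger+\epsilon^2$ gives

$$F\le\frac1{2\ell}\mathbb E\ln\det(\hat D\hat D^\dagger+\epsilon^2)-\mathbb E\ln|\det M_0| .$$

The matrix $D_\ell^{-1}$ maps the extra column to one with blocks $-\Pi_1,\dots,-\Pi_\ell$. By monotone convergence,

$$\lim_{\epsilon\to0}F\le\frac1{2\ell}\,\mathbb E\ln\det\Big(1+\sum_{n=1}^\ell\Pi_n^\dagger\Pi_n\Big).$$

Oseledets' theorem supplies an orthonormal basis with $\|\Pi_ne_i\|\le e^{n\gamma_i+o(n)}$ almost surely. By Hadamard's inequality in this basis, the upper limit of $(2\ell)^{-1}\ln\det(\cdots)$ is at most $\sum_i\max(\gamma_i,0)$. The same quantity is nonnegative and bounded by $N+N\ell^{-1}\sum_{n\le\ell}\ln^+\|K_n\|$, which is uniformly integrable. Letting $\ell\to\infty$ proves Eq. (S5).

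If no $\gamma_i$ vanishes, the right side of Eq. (S5) has derivative $\nu$ at $g=0$. Convexity gives $\mathcal C_\epsilon\to\nu$, which proves Eq. (5).

## Reduction of a multichannel wire to random walks

In this section and the next we assume (a)–(c). All constants are uniform for $W$ near $W_c$. For $N=1$ the conclusions of this section are immediate, with $r_1=\ln|K_n|$ and $V_n=1$.

A flag is a nested sequence of subspaces of $\mathbb F^N$ with dimensions $1,\dots,N$. Consider the Markov chain of flags $\xi_n=K_n\xi_{n-1}$. Let $O_n$ be a unitary matrix, chosen measurably from $\xi_n$, whose first $k$ columns span the $k$th subspace for every $k$. Then $R_n=O_n^\dagger K_nO_{n-1}$ is upper triangular. We define

$$r_i(K_n,\xi_{n-1})=\ln|(R_n)_{ii}|,\qquad S_i(n)=\sum_{l=1}^nr_i(K_l,\xi_{l-1}).$$

The sum $r_1+\dots+r_k$ is the logarithm of the factor by which $K_n$ expands volumes in the $k$th subspace. The walk referred to in the main text is $S_j$.

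We use two published facts about independent, identically distributed matrices with $\mathbb E\|K^{\pm1}\|^s<\infty$. Both hold when the support is Zariski dense in $GL_N(\mathbb F)$, viewed as a real group. By (c), this is the case at $W_c$.

1. The Lyapunov exponents are distinct [26,27].
2. For $k<N$ and small $\alpha>0$, the quantity $c_n=\sup\mathbb E\,[d(\Pi_nv,\Pi_nv')/d(v,v')]^\alpha$ decays exponentially [27]. The supremum is over distinct $k$-planes, and $d$ is the sine of the angle between their Plücker vectors.

The decay is uniform near $W_c$. Indeed, the ratio in $c_n$ is continuous in $\Pi_n$, uniformly in $v$ and $v'$, and is bounded by a power of $\|\Pi_n\|\|\Pi_n^{-1}\|$. For small $\alpha$, (b) therefore makes $c_n$ continuous in $W$. Since $c_n$ is submultiplicative, it suffices to fix one $n$ with $c_n<1$ at $W_c$.

We metrize flags by the largest of the distances $d$. The chain then has a unique stationary law $\pi$, and its transition operator $\mathcal P$ obeys

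$$\|\mathcal P^n\phi-\pi(\phi)\|_\alpha\le C\rho^n\|\phi\|_\alpha,\qquad\rho<1,\tag{S6}$$

in the $\alpha$-Hölder norm.

For unit vectors and any invertible $Q$,

$$\big|\ln\|Qv\|-\ln\|Qv'\|\big|\le\ln\big(1+\|Q\|\|Q^{-1}\|\|v-v'\|\big).$$

Taking $Q$ to be an exterior power of $K$ gives $\|r_i(K,\cdot)\|_\alpha\le C(\|K\|+\|K^{-1}\|)^{4N\alpha}$. Composing with the action of $K$ multiplies Hölder norms by at most a factor of the same form. For small $\alpha$ these factors are square integrable.

Set $\bar r_i=\mathbb Er_i(K,\cdot)$ and $h_i=\sum_{n\ge0}[\mathcal P^n\bar r_i-\pi(\bar r_i)]$. By Eq. (S6), $h_i$ has bounded Hölder norm. The variables

$$\zeta_i(n)=r_i(K_n,\xi_{n-1})-\pi(\bar r_i)+h_i(\xi_n)-h_i(\xi_{n-1})$$

are martingale differences with bounded moments of every order. Thus $S_i(n)/n\to\pi(\bar r_i)$ from every initial flag. Starting from the coordinate flags identifies $\pi(\bar r_i)=\gamma_i$. Burkholder's inequality then gives

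$$\mathbb E|S_i(n)-n\gamma_i|^p\le C_p\,n^{p/2}\qquad(p\ge2).\tag{S7}$$

The conditional variance of $\zeta_i(n)$ is a function of $\xi_{n-1}$ with bounded Hölder norm. By Eq. (S6), its time average converges in mean square to a constant $\sigma_i^2(W)$, uniformly in $W$. For a fixed initial flag, $\mathbb ES_i(n)/n$ and $\mathrm{Var}\,S_i(n)/n$ are continuous in $W$ and converge uniformly. So $\gamma_i$ and $\sigma_i^2$ are continuous, and the gaps between exponents stay open near $W_c$.

The variance $\sigma^2=\sigma_j^2(W_c)$ is positive. Otherwise there would be a flag for which $\zeta_j$ vanishes for almost every $K$, and by continuity on the whole support. But the support contains both $K$ and $e^\eta K$ for some $K$ and some $\eta\neq0$. These act identically on flags, while their values of $r_j$ differ by $\eta$.

From now on we draw $\xi_0$ from $\pi$, independently of $K_1,K_2,\dots$. The martingale invariance principle [28] applies, because the conditional variances average to $\sigma^2$ and the moment bounds give the Lindeberg condition. As $n\to\infty$ and $W\to W_c$, the linearly interpolated walk satisfies

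$$\frac{S_j(ns)-ns\gamma_j}{\sigma\sqrt n}\Rightarrow\beta_s ,\tag{S8}$$

where $\beta$ is standard Brownian motion.

It remains to decouple the channels. Let $\Delta_n$ be the diagonal part of $R_n$. We seek upper triangular matrices $Y_n$ with unit diagonal such that $R_nY_{n-1}=Y_n\Delta_n$. For $i<k$ this equation reads

$$Y_{ik}(n-1)=\frac{R_{kk}(n)}{R_{ii}(n)}Y_{ik}(n)-y_{ik}(n),\qquad y_{ik}(n)=\sum_{i<l\le k}\frac{R_{il}(n)}{R_{ii}(n)}Y_{lk}(n-1).$$

We solve it by induction on $k-i$, taking

$$Y_{ik}(0)=-\sum_{n\ge1}y_{ik}(n)\prod_{l=1}^{n-1}\frac{R_{kk}(l)}{R_{ii}(l)}$$

and its translates.

To control this series, choose $\eta>0$ with $\gamma_i-\gamma_k\ge2\eta$. By Eq. (S7) and the induction hypothesis, the $n$th term is bounded in modulus by $e^{Z_n-2\eta n}$, where $\mathbb E|Z_n|^p\le C_pn^{p/2}$. Hence $\ln^+|Y_{ik}|\le C+\sup_n(Z_n-\eta n)_+$. For any $q$ and any $p>2q+2$,

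$$\mathbb E\sup_n(Z_n-\eta n)_+^q\le\sum_n\frac{\mathbb E|Z_n|^p}{(\eta n)^{p-q}}<\infty .$$

So the series converges and $\ln^+|Y_{ik}|$ has bounded moments of all orders, which closes the induction. The entries of $Y_n^{-1}$ are polynomials in those of $Y_n$. With $V_n=O_nY_n$, we conclude that

$$K_nV_{n-1}=V_n\Delta_n,\qquad \mathbb E\big(\ln^+\|V_n^{\pm1}\|\big)^q\le C_q\quad\text{for all }q.\tag{S9}$$

## Line shape of the transition

Equation (S9) factorizes the wire as

$$D_L=\Big(\bigoplus_nM_nV_n\Big)\,\tilde D_L\,\Big(\bigoplus_nV_n^{-1}\Big),\qquad(\tilde D_L\phi)_n=\phi_n-e^g\Delta_n\phi_{n-1}.$$

Thus $\tilde D_L$ describes $N$ uncoupled scalar chains. Its singular values agree with those of $D_L$ within factors $e^{\pm\kappa}$, where

$$\kappa=\max_{n\le L,\pm}\ln\|(M_nV_n)^{\pm1}\|+\max_{n\le L,\pm}\ln\|V_n^{\pm1}\| .$$

By Eq. (S3), $F_L$ lies between the corresponding quantities for $\tilde D_L$ evaluated at $\epsilon e^{\pm\kappa}$. By Eq. (S9) and (b), $\Pr(\kappa>t)\le C_qLt^{-q}$ for every $q$.

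For the $i$th scalar chain, the determinant $e^{2F_L^{(i)}}$ is a monomer–dimer partition function [29]. A configuration is specified by its unmatched sites, which alternate between the two sublattices. With $f_i(n)=S_i(n)+gn$,

$$e^{2F_L^{(i)}}=\sum_{k\ge0}\ \sum_{1\le a_1\le b_1<a_2\le\dots\le b_k\le L}\ \prod_{l=1}^k\epsilon^2e^{2[f_i(b_l)-f_i(a_l)]}.$$

We compare this sum with its largest term, as is done for the random-field Ising chain [20,25]. For a continuous path and $c>0$, define

$$\mathcal G_c(f)=\sup\sum_l\big[f(b_l)-f(a_l)-c\big],$$

where the supremum is over finite, possibly empty, families of nonoverlapping intervals $[a_l,b_l]$. This is the upward truncated variation [30]. For a linearly interpolated walk, it is attained on disjoint intervals with integer endpoints. There are at most $L^{2k}/k!$ such families of size $k$. Therefore, for $\ln(1/\epsilon)>\ln L$,

$$\mathcal G_{\ln(1/\epsilon)}(f_i)\le F_L^{(i)}\le\mathcal G_{\ln(1/\epsilon)-\ln L}(f_i)+\tfrac12 .\tag{S10}$$

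We need four properties of $\mathcal G_c$ for paths on $[0,\ell]$.

(i) It is continuous in the uniform norm. It is finite and convex in $c$, hence continuous in $c$, and $\|f-f'\|_\infty\le\eta<c/2$ implies $\mathcal G_{c+2\eta}(f)\le\mathcal G_c(f')\le\mathcal G_{c-2\eta}(f)$.

(ii) It obeys $\mathcal G_c(f)\le\ell\,c^{-3}[f]^4$, where $[f]$ is the $\frac14$-Hölder seminorm. An interval contributes only if its increment $\delta f$ exceeds $c$, and then $\delta f\le(\delta f)^4/c^3$.

(iii) It obeys $|\mathcal G_c(f)-\mathcal G_c(-f)-f(\ell)+f(0)|\le c$. This follows by replacing a family of $k$ intervals with its $k+1$ complementary intervals.

(iv) For Brownian motion with drift $z$,

$$\big|\mathbb E\,\mathcal G_c(\beta_s+zs)-\ell\,u_c(z)\big|\le c,\qquad u_c(z)=\frac z2(1+\coth cz).\tag{S11}$$

The rate $u_c$ is known [30,31], and we include a short derivation. Let $Z_s=Z_0+\beta_s+zs+l_-(s)-l_+(s)$ be the stationary motion reflected in $[0,c]$, where $l_-$ grows only at $0$ and $l_+$ only at $c$. Over any interval the free path gains at most $c$ plus the increment of $l_+$, so $\mathcal G_c\le l_+(\ell)$.

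Conversely, take the intervals that run from a last visit to $0$ to the last visit to $c$ before the next return to $0$ or the final time. Add an initial interval if $c$ is reached before $0$. These intervals carry all of $l_+$ and none of $l_-$, so $\mathcal G_c\ge l_+(\ell)-c$.

Finally, stationarity of $Z$ and Itô's formula for $e^{-2zZ}$ show that the mean rates obey $\dot l_+-\dot l_-=z$ and $\dot l_-=e^{-2cz}\dot l_+$. Hence $\dot l_+=u_c(z)$. For $z=0$, using $Z^2$ gives $\dot l_+=1/(2c)$. This proves (iv).

We can now take the scaling limit. Put $\Lambda=\ln\tau$, and fix $c>0$, $y\in\mathbb R$, $\ell>0$ and $0<\delta<c$. Choose

$$\ln(1/\epsilon)=(c+o(1))\Lambda,\qquad g=y\sigma^2/\Lambda,\qquad L=1+\lfloor\ell\Lambda^2/\sigma^2\rfloor .$$

Rescale the walks to $\tilde f_i(s)=\Lambda^{-1}f_i\big(1+s(L-1)/\ell\big)$ for $0\le s\le\ell$. Outside an event whose probability decays faster than any power of $\Lambda$, we have $\kappa+\ln L\le\delta\Lambda/2$. For large $\Lambda$, Eq. (S10) then gives

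$$\sum_i\mathcal G_{c+\delta}(\tilde f_i)\le\frac{F_L}{\Lambda}\le\sum_i\mathcal G_{c-\delta}(\tilde f_i)+\frac N{2\Lambda}.\tag{S12}$$

The exceptional event does not affect the averages. Indeed, $F_L$ and $\mathcal G(f_i)$ have root mean square $O(L)$, so the Cauchy–Schwarz inequality applies.

By Eq. (S7) and Kolmogorov's criterion, the centered parts of the $\tilde f_i$ have Hölder seminorms with bounded moments of all orders. Let $c'=c\pm\delta$. There are three kinds of channel.

- For $i>j$, the drift of $\tilde f_i$ tends to $-\infty$, so $\mathcal G_{c'}(\tilde f_i)$ vanishes with probability tending to one. It is bounded by $\mathcal G_{c'}$ of the centered path, which is uniformly integrable by (ii). Its mean therefore tends to zero.
- For $i<j$, the same argument applies to $-\tilde f_i$. By (iii), the mean of $\mathcal G_{c'}(\tilde f_i)$ is $L(\gamma_i+g)/\Lambda$, up to an error of at most $c'+o(1)$.
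- For $i=j$, Eq. (S8) shows that the increments of $\tilde f_j$ converge in law to those of $\beta_s+(x+y)s$. By (i), (ii) and (iv), the mean of $\mathcal G_{c'}(\tilde f_j)$ is $\ell\,u_{c'}(x+y)$, up to an error of at most $c'+o(1)$.

By Eq. (S4), replacing $\mathbb EF_L/\Lambda$ with $LF/\Lambda$ costs at most $2Nc+o(1)$. All the errors that survive as $\Lambda\to\infty$ are bounded independently of $\ell$ and $\delta$. We average Eq. (S12), divide by $\ell$, and let $\Lambda\to\infty$, then $\ell\to\infty$, then $\delta\to0$. The result is

$$\frac\Lambda{\sigma^2}\Big[F(\epsilon,g)-\sum_{i<j}(\gamma_i+g)\Big]\to u_c(x+y).\tag{S13}$$

The left side is convex in $y$, so we may differentiate at $y=0$. For $c=1$ this gives

$$\mathcal C_\epsilon-(j-1)\to u_1'(x)=\Phi(x).$$

This holds for $\epsilon=a/(2\tau)$ with any fixed $a>0$, so it extends to every window. Equation (6) is proved.

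For the density of states, take $y=0$ and $\epsilon=e^{-c\Lambda}$. The left side of Eq. (S13) is then convex in $c$. We have

$$\epsilon\,\partial_\epsilon F=\int\frac{\epsilon^2}{E^2+\epsilon^2}\,d\mathcal N(E)\equiv\mathcal I(\epsilon).$$

There is no spectral weight at $E=0$, because the limit in Eq. (S5) is finite. Differentiating in $c$ gives $\Lambda^2\mathcal I(e^{-c\Lambda})\to\sigma^2x^2/(2\sinh^2cx)$. For $E=e^{-\Lambda}$,

$$\mathcal I(E^{1+\delta})-NE^{2\delta}\le\mathcal N(E)\le(1+E^{2\delta})\,\mathcal I(E^{1-\delta}).$$

Multiplying by $\Lambda^2$ and letting $\Lambda\to\infty$, then $\delta\to0$, proves Eq. (7).

## Extraction of the phase boundary at finite time

Only the odd part of $e^{-iH\tau}$ changes the sublattice, so $p_B=\frac12\mathcal T[(1+\Gamma)\sin^2H\tau]$. Cyclicity and chiral symmetry give $\mathcal T(\Gamma\sin^2H\tau)=0$. Together with Eq. (3), this shows that

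$$\mathcal C'=2p_B-\mathcal C=\mathcal T\!\left[H_M\,\frac{\sin^2(H\tau)}{H}\right].$$

Let $\mathrm{Cin}(u)=\int_0^u(1-\cos v)\,dv/v$, which is even and entire, and define $\Omega(H)=\frac12\mathcal T\,\mathrm{Cin}(2\tau H)$. The derivative of $\frac12\mathrm{Cin}(2\tau E)$ is $\sin^2(E\tau)/E$. Hence

$$\mathcal C(\tau;M,\lambda T)=\lambda\partial_\lambda\Omega(H_M+\lambda H_T),\qquad\mathcal C'(\tau;\lambda M,T)=\lambda\partial_\lambda\Omega(\lambda H_M+H_T).$$

In Eq. (9), the term $\Omega(H)$ cancels between the two integrals, leaving $\mathcal A=\Omega(H_T)-\Omega(H_M)$.

The operators $H_T$ and $H_M$ are sums of isolated bonds, with eigenvalues $\pm s_i(T_n)$ and $\pm s_i(M_n)$. For $u>0$, $\mathrm{Cin}(u)$ equals $\ln u-\mathrm{Ci}(u)$ plus Euler's constant. Using $\sum_i\gamma_i=\mathbb E\ln|\det K_0|$, we obtain for every wire of the form (1)

$$\mathcal A(\tau)=\sum_i\gamma_i+\mathbb E\sum_i\Big[\mathrm{Ci}\big(2\tau s_i(M_0)\big)-\mathrm{Ci}\big(2\tau s_i(T_0)\big)\Big].\tag{S14}$$

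For the wire of Eq. (8), the last term is $\mathrm{Ci}(2\tau)$. The continuous odd function $\theta(u)=u\,\mathrm{Ci}(|u|)-\sin u$ is an antiderivative of $\mathrm{Ci}(|u|)$, so

$$\mathbb E\,\mathrm{Ci}(2\tau|M_0|)=\frac{\theta(2\tau m_+)-\theta(2\tau m_-)}{2\tau W}.$$

For $u>0$, integration by parts gives $\theta(u)=-u\int_u^\infty v^{-2}\sin v\,dv$. A second integration by parts gives $|\theta(u)|\le2/|u|$. Inserting this bound into Eq. (S14) proves Eq. (10).
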